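\documentclass[showpacs,amsmath,amssymb]{revtex4}
\begin{document}
\title{An area law for Bell nonlocality in the accelerating universe}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a free scalar field in a universe dominated at late times by dark energy, a cosmological constant or phantom energy, and two observers separated by a corridor, any fixed number of Hubble radii wide, around a comoving surface of proper area ${\cal A}$. We show that there is a Bell test, with a single run and no postselection, which every normal initial state passes with probability tending to one, and which local hidden variables pass with probability at most $\exp(-c{\cal A}H^2)$. No test improves this exponent by more than a constant factor. The evidence against local realism is thus of order $\dot a^2$. For several observers, genuinely multipartite nonlocality obeys the same law with the area of a minimal cut. Flat decelerating universes, in contrast, have Hadamard states that satisfy all Bell inequalities beyond a fixed number of Hubble radii.
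\end{abstract}

\pacs{03.65.Ud, 04.62.+v, 98.80.-k}

\maketitle

A Bell experiment is normally repeated many times on a carefully prepared source. Cosmology offers a single universe, whose initial state is unknown. In this letter we show that accelerated expansion overcomes both difficulties. A single run of a suitable test rules out local hidden variables across super-Hubble distances, whatever the initial state. The logarithm of the best attainable significance is, within constant factors, the number of Hubble patches on the surface that separates the observers.

Gonz\'alez-D\'{\i}az and Robles-P\'erez \cite{GR} proposed that every accelerating universe violates Bell's inequalities. They argued from a duality with baby universes and from a second-order coherence function, without specifying separated observers or their measurements. Explicit cosmological violations are known for Fourier modes \cite{modes}, which are not localized, and in models with special interactions \cite{models}. Searches in de Sitter space with localized detectors or pseudo-spins found no super-Hubble violation \cite{negative}. In algebraic field theory, violation is maximal for suitable regions that touch \cite{SW}. For separated regions it is known for generic states \cite{HC}, and for the vacuum after local filtering \cite{filter}.

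Two results lie closest to ours. Hollands and Sanders \cite{HS} placed cells along a thin corridor to obtain an area lower bound on distillable entanglement in dilation invariant vacua. They also found an upper bound, with an extra logarithm, for Dirac ground states. Zhang, Wang and Chen \cite{ZWC} and Barizien {\it et al.} \cite{BBDS} have just shown that distillable states become Bell nonlocal on many copies. We use the cells of \cite{HS} and the inequality of \cite{ZWC} below. What we add is a two-sided law for Bell violation itself, valid for one copy of an arbitrary normal state on an expanding background.

Let the metric be
\begin{equation}
ds^2=a(\eta)^2(-d\eta^2+h),\qquad a(\eta)=(-\eta)^{-1/\alpha}a_0(\eta),\qquad \eta_0\le\eta<0, \label{metric}
\end{equation}
where $a_0$ is smooth and positive on $[\eta_0,0]$ and $\alpha=-(1+3w)/2>0$. This includes the flat power laws with $w<-1/3$ and, after a shift of $\eta$, the closed universes $a\propto\cos^{-1/\alpha}(\alpha\eta)$ of \cite{GR}. It also includes $\Lambda$CDM, for which $1/a$ is smooth with a simple zero at $\eta=0$. In all cases $\dot a=aH\simeq1/(\alpha|\eta|)$.

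For a scalar field $\phi$ of mass $m$ and curvature coupling $\xi$, with spatial curvature $K$, the variable $v=a\phi$ satisfies
\begin{equation}
v''+(\Lambda^2+U)v=0,\qquad \Lambda^2=1-\Delta_h,\qquad U=m^2a^2+(6\xi-1)\frac{a''}{a}+6\xi K-1. \label{field}
\end{equation}
We assume that $m/H$ stays bounded, that is, $m=0$ or $w\le-1$. Then $u=\eta^2U$ has the only two properties we shall need:
\begin{equation}
u(\eta)\to\mu\in\mathbb R\quad(\eta\to0),\qquad |(\eta\partial_\eta)^nu|\le C_n\quad(n\ge0). \label{u}
\end{equation}

We study (\ref{field}) on an arbitrary compact connected three-manifold $(\Sigma,h)$ without boundary. Extend $U$ smoothly to the past so that it vanishes for $\eta\le2\eta_0$, and let $\Omega$ be the incoming vacuum. A state is called normal if it is a density matrix on the Fock space of $\Omega$. It need not be pure, Gaussian or homogeneous. The state $\Omega$ is Hadamard \cite{FNW}, and quasifree Hadamard states are quasiequivalent on relatively compact regions \cite{Verch}, so all of them are normal.

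Flat and open universes are covered when the observers are confined to a bounded comoving domain containing the surface $S$ introduced below. The causal past of that domain back to $\eta_0$ is spatially bounded and can be embedded in a universe with compact $\Sigma$. The state then only has to be normal on that part.

Let $S\subset\Sigma$ be the smooth boundary of an open set, with comoving area $|S|$. At time $\eta$, Alice and Bob control the sets $A$ and $B$ of points on the two sides of $S$ at comoving distance greater than $\delta$ from it. Each may perform any measurement whose effects lie in the von Neumann algebra generated by $v$ and $v'$ in his or her region.

A Bell test $G$ consists of finite sets of questions and answers, a distribution of question pairs, and a rule saying which answers pass. Let ${\rm loc}(G)$ be the largest passing probability of a local hidden variable model. Fix $0<\varepsilon<1$ and define the Bell evidence of a state $\omega$ by
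\begin{equation}
{\cal B}(\eta,\delta)=\sup\{-\ln{\rm loc}(G):\ \mbox{some measurements on $\omega$ pass $G$ with probability}\ge1-\varepsilon\}.
\end{equation}
Thus $e^{-\cal B}$ is the best $p$-value that one run can reliably deliver. This is a single-run counterpart of the statistical strength of \cite{DGG}.

Our main result is the following. {\it Fix the background, the field and $0<\kappa\le1$. There are constants $0<c\le C<\infty$ such that, for every $S$, every normal state, every $\varepsilon$, and every function $\delta(\eta)\ge\kappa|\eta|$ tending to zero,}
\begin{equation}
c\,\frac{|S|}{\delta^2}\ \le\ {\cal B}(\eta,\delta)\ \le\ C\,\frac{|S|}{\delta^2} \label{main}
\end{equation}
{\it at all sufficiently late times. The tests and measurements giving the lower bound do not depend on the state, and they are passed with probability tending to one.} Only the time at which (\ref{main}) sets in depends on $S$, $\omega$, $\varepsilon$ and the function $\delta$. A corridor $D\ge1$ Hubble radii wide has $2\delta=D/\dot a$, so that
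\begin{equation}
{\cal B}\asymp\frac{|S|\,\dot a^2}{D^2}=\frac{{\cal A}H^2}{D^2},\qquad {\cal A}=a^2|S|, \label{hubble}
\end{equation}
with constants independent of $D$.

We first use causality to remove one parameter. The algebra of a region at time $\eta$ is contained in the algebra of its $|\eta-\eta'|$-neighborhood at time $\eta'$. Hence
\begin{equation}
{\cal B}(-\tau_1,2\tau_1)\le{\cal B}(\eta,\delta)\le{\cal B}(-\tau_2,\kappa\tau_2/2),\qquad \tau_1=\delta/\kappa,\quad \tau_2=\max(|\eta|,\delta/2).
\end{equation}
It therefore suffices to bound ${\cal B}(-\tau,b\tau)$ by multiples of $|S|/\tau^2$ as $\tau\to0$, from below for $b=2$ and from above for $b=\kappa/2$.

From now on we use the time $s=\eta/\tau$, the metric $h_\tau=\tau^{-2}h$ and the canonical field $\tau v$. Put $p=\tau\Lambda$, so that $p^2=\tau^2-\Delta_{h_\tau}$ and $p\ge\tau$. Let $V(k,s)$ solve
\begin{equation}
\partial_s^2V+\left[k^2+u(\tau s)/s^2\right]V=0,
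\end{equation}
with $V=(2k)^{-1/2}e^{iks}$ in the far past, and set $t_\tau(k)=(V,\partial_sV)|_{s=-1}$. Smearing the field and its momentum with a real pair $f=(f_1,f_2)$ gives the Weyl operator $W(f)$ of the one-particle vector $Tf=t_\tau(p)\cdot f$. In the coherent state of a one-particle vector $z$, with $|0\rangle=\Omega$, we have
\begin{equation}
\langle z|W(f)|z\rangle=e^{-\|Tf\|^2/2+2i\,{\rm Re}\langle z,Tf\rangle},\qquad 2\,{\rm Im}\langle Tf,Tg\rangle=\int(f_1g_2-f_2g_1). \label{weyl}
\end{equation}
The covariance of $\Omega$ is ${\rm Re}\langle Tf,Tg\rangle=\langle f,\gamma(p)g\rangle$, where $\gamma_{ij}={\rm Re}(\bar t_{\tau,i}t_{\tau,j})$.

The squeezing of the modes is controlled by the following estimate. There is an $r>0$ such that, for all $n$ and uniformly in $\tau$,
\begin{equation}
|t_\tau(k)|\le C(k^{-r}+k),\qquad |(k\partial_k)^n\gamma(k)|\le C_n(k^{-r}+k)^2. \label{symbol}
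\end{equation}
To prove it, write $V=(2k)^{-1/2}e^{i\zeta}F(\zeta,\lambda)$ with $\zeta=ks$ and $\lambda=\tau/k$. Then
\begin{equation}
F(\zeta)=1-\int_0^\infty e^{-iy}\sin y\;({\cal U}F)(\zeta-y)\,dy,\qquad {\cal U}(\zeta)=u(\lambda\zeta)/\zeta^2. \label{volterra}
\end{equation}
By (\ref{u}), $|\partial_\zeta^n(\lambda\partial_\lambda)^l{\cal U}|\le C|\zeta|^{-2-n}$. Differentiate under the integral and use induction on $n+l$. For $\zeta\le-1$ the function $F_{nl}=\partial_\zeta^n(\lambda\partial_\lambda)^lF$ then obeys
\[
|F_{nl}(\zeta)|\le C|\zeta|^{-n}+C\int_{-\infty}^{\zeta}|F_{nl}(y)|\,y^{-2}dy,
\]
and Gronwall's inequality gives $|F_{nl}|\le C|\zeta|^{-n}$. For $-1\le\zeta<0$ we use instead
\[
\zeta\partial_\zeta\begin{pmatrix}F\\ \zeta\partial_\zeta F\end{pmatrix}=\begin{pmatrix}0&1\\-u(\lambda\zeta)&1-2i\zeta\end{pmatrix}\begin{pmatrix}F\\ \zeta\partial_\zeta F\end{pmatrix}.
\]
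This matrix and all its derivatives under $\zeta\partial_\zeta$ and $\lambda\partial_\lambda$ are bounded. If $r_0$ exceeds the supremum of its norm, Duhamel's formula shows inductively that all such derivatives of $F$ are $O(|\zeta|^{-r_0})$. Finally, $e^{ik}t_\tau=(2k)^{-1/2}(F,\,ikF-\zeta\partial_\zeta F)$ at $\zeta=-k$, and $k\partial_k=\zeta\partial_\zeta-\lambda\partial_\lambda$. The phase $e^{ik}$ cancels in $\gamma$, so (\ref{symbol}) follows with $r=r_0+1/2$.

We can also let $\tau\to0$. Dominated convergence in the iteration of (\ref{volterra}), and in $\partial_\zeta F=-\int_0^\infty e^{-2iy}({\cal U}F)(\zeta-y)dy$, gives $t_\tau\to t_0$ locally uniformly in $k>0$. The limit is built from the solution with $u\equiv\mu$, the Bunch-Davies mode
\begin{equation}
V_0(k,s)=(2k)^{-1/2}e^{iks}F_0(ks)={\rm const}\cdot\sqrt{-s}\,H^{(2)}_\nu(-ks),\qquad \nu^2=\tfrac14-\mu .
\end{equation}
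By the standard asymptotics of Hankel functions, $F_0$ is holomorphic in ${\rm Re}\,\zeta<0$ and bounded there by $C(1+|\zeta|^{-r_0})$, after enlarging $r_0$ if necessary. Fix an integer $q$ with $2q\ge r+1$. The differential operator $L=p^{2q}$ does not enlarge supports, and it removes the infrared growth:
\begin{equation}
k^{2q}|t_\tau(k)|\le Ck(1+k)^{2q}. \label{IR}
\end{equation}

Let us now find one Bell violation in the limiting theory. This theory lives on the Fock space over $L^2(\mathbb R^3)$, with vacuum $\Omega_0$ and Weyl operators $W_0(f)$ given by the vectors $T_0f=|{\bf k}|^{2q}t_0(|{\bf k}|)\cdot\hat f$. Let ${\cal M}_\pm$ be the commuting von Neumann algebras of the unit balls $O_\pm$ centered at $(\pm5,0,0)$.

The vector $\Omega_0$ is cyclic for ${\cal M}_+$, by a Reeh-Schlieder argument. It is enough \cite{Araki} to show that a vector $\psi$ orthogonal to every $T_0f$ with ${\rm supp}\,f\subset O_+$ vanishes. The distribution
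\[
\Psi(s,{\bf x})=\int\overline{\psi({\bf k})}\,|{\bf k}|^{2q}V_0(|{\bf k}|,s)\,e^{-i{\bf k}\cdot{\bf x}}\,d^3k
\]
solves $(\partial_s^2-\Delta+\mu/s^2)\Psi=0$ and has zero Cauchy data on $O_+$ at $s=-1$. So it vanishes on a smaller ball for real $s$ near $-1$. It is holomorphic in the quadrant ${\rm Re}\,s<0<{\rm Im}\,s$ and continuous up to the negative axis, hence it vanishes on that ball throughout the quadrant. There the factor $e^{-|{\bf k}|{\rm Im}\,s}$ makes $\Psi$ real analytic in ${\bf x}$, so $\Psi=0$. Since $V_0$ has only isolated zeros in $k$, we get $\psi=0$.

The algebra ${\cal M}_-$ contains the Weyl operators of a canonical pair, which generate a type I$_\infty$ factor. It therefore contains $Y_1,Y_2$ with $Y_i^\dagger Y_j=\delta_{ij}$. By cyclicity we can choose $X_1,X_2\in{\cal M}_+$ with $\|X_i\Omega_0\|=1$ and $\langle Y_i\Omega_0,X_i\Omega_0\rangle\ge0.9$. Put $Z=\|X_1^\dagger X_1+X_2^\dagger X_2\|$.

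Take $n$ independent copies of the limiting theory, and for $I\in\{1,2\}^n$ let $X_I$ and $Y_I$ be the corresponding tensor products. Alice and Bob receive strings $\theta=(\theta_I)$ and $\theta'=(\theta'_I)$ of $2^n$ signs. They answer $1$ with effects $A_\theta^\dagger A_\theta$ and $B_{\theta'}^\dagger B_{\theta'}$, and $0$ otherwise, where
\begin{equation}
A_\theta=(2Z)^{-n/2}\sum_I\theta_IX_I,\qquad B_{\theta'}=2^{-n/2}\sum_I\theta'_IY_I^\dagger .
\end{equation}
Both operators are contractions by the Cauchy-Schwarz inequality.

Let $P_\rho$ be the probability that both answer $1$ when the pairs $(\theta_I,\theta'_I)$ are independent, with unbiased entries of correlation $\rho\in[0,1]$. Two-function hypercontractivity \cite{OD} states that $\mathbb E[f(\theta)g(\theta')]\le\|f\|_{1+\rho}\|g\|_{1+\rho}$. Applying it to deterministic answers and averaging by concavity, we find that every local model obeys
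\begin{equation}
P_\rho\le P_0^{\,1/(1+\rho)}. \label{bell}
\end{equation}
This is a two-outcome form of the inequality of \cite{ZWC}. The quantum probability of two answers $1$ is $\|B_{\theta'}A_\theta\Omega_0^{\otimes n}\|^2$. For $P_0$ we use $\sum_IY_IY_I^\dagger\le1$. For $P_\rho$ we project on $\Omega_0^{\otimes n}$ and apply Jensen's inequality. This gives
\begin{equation}
P_0\le(2Z)^{-n},\qquad P_\rho\ge\frac{\rho^2}{(4Z)^{n}}\Big|\sum_i\langle Y_i\Omega_0,X_i\Omega_0\rangle\Big|^{2n}\ge\rho^2\left(\frac{0.81}{Z}\right)^n .
\end{equation}
Choose $\rho>0$ so small that $(2Z)^{-1/(1+\rho)}<0.81/Z$, and then fix $n$ so large that $P_\rho>(2Z)^{-n/(1+\rho)}$. The tangent to (\ref{bell}) at $P_0=(2Z)^{-n}$ is a violated linear inequality $\sum M_{\theta\theta'}{\rm Pr}(1,1|\theta,\theta')\le{\rm const}$.

To turn it into a test $G_0$, ask $(\theta,\theta')$ with probability proportional to $|M_{\theta\theta'}|$. Demand the answers $(1,1)$ if $M_{\theta\theta'}>0$, and any other answers if $M_{\theta\theta'}<0$. The quantum passing probability then exceeds ${\rm loc}(G_0)$.

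We next fit this test into a single copy. Call an effect elementary if it equals $\min(\max(Y,0),1)$ for a self-adjoint finite linear combination $Y$ of Weyl operators. Keep the coefficients fixed. Then {\it the expectation of a product of elementary effects in a coherent state depends continuously on the inner products of the finitely many one-particle vectors involved.} This follows from (\ref{weyl}) and uniform polynomial approximation, since $\|Y\|$ is at most the sum of the moduli of its coefficients.

By Kaplansky's density theorem, the effects above can be replaced by elementary ones without losing the violation. Now replace the $j$th copy by the translate of the first through $(0,jl,0)$. As $l\to\infty$, inner products between different translates vanish by the Riemann-Lebesgue lemma, so the violation persists for large $l$. We have thus obtained elementary effects with which $\Omega_0$ passes $G_0$ with probability
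\begin{equation}
Q>{\rm loc}(G_0).
\end{equation}
All their test functions are supported in one ball $|{\bf x}|<R_0$, with $x_1>3$ for Alice and $x_1<-3$ for Bob.

We now place copies of $G_0$ along $S$. At $x\in S$ choose $h_\tau$-normal coordinates whose first axis is normal to $S$ and points to Alice's side. Let $f^x$ be the function $f$ read in these coordinates, and replace $W_0(f)$ by $W(Lf^x)$. For small $\tau$ the supports lie in $A$ and $B$, because $b=2$ and the rescaled surface becomes uniformly flat. Uniformly in the points, as $\tau\to0$,
\begin{equation}
\langle TLf^x,TLg^x\rangle\to\langle T_0f,T_0g\rangle,\qquad \langle TLf^x,TLg^y\rangle\to0,\qquad \langle z,TLf^x\rangle\to0. \label{limits}
\end{equation}
In the second limit the $h_\tau$-distance from $x$ to $y$ also tends to infinity. In the third, $z$ is any fixed one-particle vector.

For the first limit, take $f$ real and scalar. In normal coordinates $h_\tau$ converges smoothly on bounded sets to the flat metric. Finite propagation speed and the energy estimate then show that $\langle f^x,\cos(sp)f^x\rangle$ converges to its flat value for each $s$. By L\'evy's continuity theorem, the spectral measure of $p$ in $f^x$ converges weakly. Each of its even moments is bounded, because $p^2$ is a differential operator. By (\ref{IR}), the functions $k^{4q}\bar t_{\tau,i}t_{\tau,j}$ converge locally uniformly on $[0,\infty)$ under a common polynomial bound. Their integrals therefore converge, and polarization gives the claim.

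For the second limit, apply the same argument to $f^x\pm g^y$ and subtract. The two limiting measures agree, since $\langle f^x,\cos(sp)g^y\rangle=0$ once the distance exceeds $|s|+2R_0$. For the third, (\ref{IR}) gives a bound $O(\tau)$ when $z$ has bounded spectral support for $\Lambda$. Such $z$ are dense and $\|TLf^x\|$ is bounded, which proves (\ref{limits}).

Choose a maximal set of points of $S$ at mutual $h_\tau$-distance at least $3R_0$. Balls of that radius around them cover $S$, so for small $\tau$ their number is $n_\tau\ge|S|/(18\pi R_0^2\tau^2)$. Effects at different points commute. Let $G_\tau$ consist of playing $G_0$ at all these points at once, with independent questions. It is passed if the fraction of successes is at least $Q'=[Q+{\rm loc}(G_0)]/2$.

In any coherent state, (\ref{limits}) shows that each success probability tends to $Q$ and that the covariance of distant successes tends to zero. Each point has a bounded number of neighbors within any fixed distance, so the variance of the fraction tends to zero. Let $0\le{\cal F}_\tau\le1$ be the effect for failing $G_\tau$, averaged over the questions. Chebyshev's inequality gives $\|{\cal F}_\tau|z\rangle\|^2\le\langle z|{\cal F}_\tau|z\rangle\to0$. Coherent vectors span a dense subspace, so ${\cal F}_\tau\to0$ strongly. Hence $\omega({\cal F}_\tau)\to0$ for every normal state.

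On the classical side we use Rao's concentration theorem \cite{Rao}. For any finite test $G_0$ and any $Q'>{\rm loc}(G_0)$, there is a $c'>0$ such that, for large $n$, local models pass at least $Q'n$ of $n$ parallel copies with probability at most $e^{-c'n}$. Each answer may here depend on all of that observer's questions. Thus
\begin{equation}
{\rm loc}(G_\tau)\le e^{-c'n_\tau}\le e^{-c|S|/\tau^2}, \label{lower}
\end{equation}
and the lower bound in (\ref{main}) is proved.

The upper bound must hold for all tests and all measurements. We shall construct a density matrix $\sigma$ whose correlations between $A$ and $B$ are all local, and which satisfies
\begin{equation}
|\Omega\rangle\langle\Omega|\le e^{E_\tau}\sigma,\qquad E_\tau\le C|S|\tau^{-2}+C_S\tau^{-1}. \label{dom}
\end{equation}
Here and below, only $C_S$ depends on $S$. The state $\sigma$ is obtained by adding Gaussian noise, as in the separability criterion of Werner and Wolf \cite{WW}. The difficulty is to pay only an area cost for the noise, although the strongly squeezed long modes correlate the whole volume. We therefore split the covariance into pieces of finite range, using the wave equation as in \cite{range}.

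Let $\vartheta$ be smooth and even, equal to $0$ for $|k|\le1/2$ and to $1$ for $|k|\ge1$. Put $\Gamma_j(k)=\vartheta(2^jk)\,k^{-4q}\gamma(|k|)$ for $j\ge0$, and $R=4q+2r$. By (\ref{symbol}),
\[
|\partial_k^n\Gamma_j(k)|\le C_n2^{Rj}(2^{-j}+|k|)^{-n}.
\]
Define $\tilde\Gamma_j$ by multiplying the Fourier transform of $\Gamma_j$ by $\chi(s/2^j)$, where $\chi$ is smooth, even, supported in $(-b,b)$ and equal to $1$ near $0$. Then $\tilde\Gamma_j(p)$ is a superposition of the operators $\cos(sp)$ with $|s|<b2^j$, so its kernel vanishes beyond distance $b2^j$.

In the variable $2^jk$, the functions $2^{-Rj}\Gamma_j$ are symbols of order zero, uniformly in $j$ and $\tau$. Away from the origin their Fourier transforms therefore decrease rapidly with all derivatives, as one sees by integrating by parts. It follows that $\Gamma_j-\tilde\Gamma_j$ is bounded by $C_M2^{Rj}(1+2^j|k|)^{-M}$ for every $M$. The same bound holds for $\Gamma_j-\Gamma_{j-1}$, which is supported where $2^j|k|\le2$.

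Let $J$ be the least integer with $2^J\tau\ge1$. Put $G_j=\tilde\Gamma_j-\tilde\Gamma_{j-1}$ for $1\le j<J$ and $G_J=\Gamma_J-\tilde\Gamma_{J-1}$. Since $p\ge\tau$, we have $\gamma(p)=L\Gamma_J(p)L$. Moreover $\tilde\Gamma_0(p)$ does not connect $A$ with $B$. So, for $f$ supported in $A$ and $g$ in $B$,
\begin{equation}
\langle f,\gamma(p)g\rangle=\sum_{j=1}^J\langle Lf,G_j(p)Lg\rangle,\qquad |G_j(k)|\le C_M2^{Rj}(1+2^j|k|)^{-M}. \label{scales}
\end{equation}

The metrics $h_j=(2^j\tau)^{-2}h$ have uniformly bounded geometry, because $2^j\tau\le2$. By (\ref{scales}), the operator $(1-\Delta_{h_j})^nG_j(p)(1-\Delta_{h_j})^n$ has norm at most $C_n2^{Rj}$. Sobolev's inequality then bounds each $h_j$-derivative of the kernel of $G_j(p)$ by a constant times $2^{Rj}$.

Localize both arguments of this kernel with a uniform partition of unity, on balls of a fixed small $h_j$-radius. For $j<J$, a pair of balls contributes to (\ref{scales}) only if the two lie within a bounded $h_j$-distance of each other and of $S$. For $j=J$ the total number of pairs is bounded. The number of contributing pairs is therefore
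\begin{equation}
N_j\le C|S|(2^j\tau)^{-2}+C_S . \label{count}
\end{equation}
The first term comes from the volume of a thin tube around $S$. The second covers the scales on which the tube is not thin.

Expand each localized kernel in a Fourier series in normal coordinates. For each $l\in\mathbb Z^6$ this gives a bounded number of real terms $d\,e(x)\otimes e'(y)$. Here $e$ and $e'$ are trigonometric monomials times a cutoff and a basis vector of $\mathbb R^2$, and $|d|\le C_M2^{Rj}(1+|l|)^{-M}$.

Let $\chi_A$ be a fixed smooth step function of the signed $h_\tau$-distance to $S$, equal to $1$ on $A$ and to $0$ on $B$. To each term associate the functions
\[
\beta={\rm sgn}(d)\,|d|^{1/2}L(\chi_Ae),\qquad \beta'=|d|^{1/2}L\big((1-\chi_A)e'\big).
\]
Then $\beta$ vanishes on $B$, $\beta'$ vanishes on $A$, and summing over all terms,
\begin{equation}
\langle f,\gamma(p)g\rangle=\sum\langle f,\beta\rangle\langle g,\beta'\rangle. \label{cross}
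\end{equation}

By (\ref{weyl}), the vector $z(\beta)=iT(\beta_2,-\beta_1)$ satisfies $2\,{\rm Re}\langle z(\beta),Tf\rangle=\langle\beta,f\rangle$ for all $f$. List all the $z(\beta)$ and $z(\beta')$ as $z_\iota$. Each contains the factor $L$, so (\ref{IR}) applies. The support of $e$ has $h_\tau$-volume $O(2^{3j})$, and hence
\[
\|z(\beta)\|^2\le C|d|\,\|(1+p^2)^{q+1}\chi_Ae\|^2\le C_M2^{(R+3)j}(1+|l|)^{4q+4-M}.
\]
The same holds for $z(\beta')$. Take $M=4q+4+7(R+3)$ and use $\ln(1+y)\le(R+3)y^{1/(R+3)}$. Then $\ln(1+2\|z_\iota\|^2)\le C2^j(1+|l|)^{-7}$, which is summable over $l$. With (\ref{count}) we obtain
\begin{equation}
E_\tau:=\sum_\iota\ln(1+2\|z_\iota\|^2)\le C\sum_{j=1}^J2^jN_j\le C|S|\tau^{-2}+C_S\tau^{-1}.
\end{equation}

Now let $\sigma$ be the average of $|z\rangle\langle z|$ over $z=\sum_\iota(y_\iota+iy'_\iota)z_\iota$, with independent standard normal variables $y_\iota,y'_\iota$. It is a product of thermal oscillator states, whose occupation numbers are the eigenvalues of the trace class operator ${\cal N}=2\sum|z_\iota\rangle\langle z_\iota|$. So $\Omega$ is an eigenvector of $\sigma$ with eigenvalue $1/\det(1+{\cal N})$. Hadamard's determinant inequality, applied to the Gram matrix of the $z_\iota$, gives $\det(1+{\cal N})\le e^{E_\tau}$. This is (\ref{dom}).

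To see that $\sigma$ is local, combine (\ref{weyl}) and (\ref{cross}):
\begin{equation}
\sigma\big(W(f)W(g)\big)=\langle W(f)\rangle_\Omega\,\langle W(g)\rangle_\Omega\,\exp\Big[-\tfrac12\sum\big(\langle f,\beta\rangle+\langle g,\beta'\rangle\big)^2-\tfrac12{\cal Q}(f+g)\Big].
\end{equation}
Here ${\cal Q}\ge0$ is the quadratic form produced by the $y'_\iota$. On any finite-dimensional spaces of test functions, the last factor is the characteristic function of a classical Gaussian variable. There $\sigma$ is a mixture of displaced product states, and so has a local model. Any finite family of measurements in the two von Neumann algebras is a strong limit of measurements built from finitely many test functions, by Kaplansky's theorem. Since the local polytope is closed, all correlations of $\sigma$ are local.

It follows that $\Omega$ passes any test $G$ with probability at most $e^{E_\tau}{\rm loc}(G)$. The same is true of every coherent state, because displacements map each local algebra to itself. Given a normal $\omega$, choose a finite mixture $\omega'$ of finite superpositions of coherent vectors with $\|\omega-\omega'\|_1\le(1-\varepsilon)/2$. By the Cauchy-Schwarz inequality, $\omega'$ is at most $C_\omega$ times a mixture of coherent states, with $C_\omega$ independent of $\tau$. If $\omega$ passes $G$ with probability at least $1-\varepsilon$, then
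\begin{equation}
\tfrac12(1-\varepsilon)\le C_\omega\,e^{E_\tau}\,{\rm loc}(G).
\end{equation}
Thus ${\cal B}\le E_\tau+O(1)$, which completes the proof of (\ref{main}).

The law extends to any number of observers. Let the components of $S$ cut $\Sigma$ into several domains, and give each domain, minus the corridors, to one observer. A Svetlichny model \cite{Svet} is a mixture of models in which the observers form two groups, with unlimited communication inside each group. {\it If ${\rm loc}$ is replaced by the best passing probability of these models, (\ref{main}) holds with $|S|$ replaced by the smallest area separating two complementary nonempty groups of observers.}

The upper bound follows by applying (\ref{main}) to that minimal cut. For the lower bound, demand a success fraction of at least $Q'$ on each component of $S$ separately. Every normal state still passes with probability tending to one. For any division into two groups, passing requires a fraction $Q'$ on the union of the components that separate them. The remaining questions are independent of these and may be treated as shared randomness, so (\ref{lower}) applies with the area of that cut. The use of pairwise links to obtain genuinely multipartite nonlocality is familiar from quantum networks \cite{network}.

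Let us finally see why acceleration matters. Consider a flat universe with constant $w>-1/3$, so that $a\propto\eta^{2/(1+3w)}$ for $\eta>0$ and the comoving Hubble radius is $(1+3w)\eta/2$. {\it This universe has a homogeneous quasifree Hadamard state in which, at all times $\eta\ge1$, any two regions more than $4/(1+3w)$ Hubble radii apart satisfy every Bell inequality, whatever their area.}

To construct it, switch off $U$ smoothly before $\eta=1/2$ and take the covariance $\gamma({\bf k})$ of the incoming vacuum at $\eta=1$. By the argument leading to (\ref{symbol}), and because $\Lambda\ge1$, this is a smooth symbol on $\mathbb R^3$. Its kernel is thus smooth and rapidly decreasing away from the origin. Multiply the kernel by a smooth radial cutoff supported in $|{\bf x}|<1$ and equal to $1$ near $0$. This changes $\gamma$ into $\gamma-\gamma_1$, with $\gamma_1$ a Schwartz function.

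Choose a real radial $\varphi\in C_c^\infty$, supported in $|{\bf x}|<1/2$, with $\int_{|{\bf k}|<1}|\hat\varphi|^2\ge1$. Let $\gamma_2$ be the convolution of $|\hat\varphi|^2$ with the function ${\bf k}\mapsto\sup_{|{\bf k}'-{\bf k}|\le1}\|\gamma_1({\bf k}')\|$. Then $\gamma_2\ge\|\gamma_1\|$, and the kernel of $\gamma_2$ is smooth and supported in $|{\bf x}|\le1$.

Hence $\gamma-\gamma_1+\gamma_2{\bf 1}\ge\gamma$ is the covariance of a quasifree state, which we evolve with the true field equation. It is Hadamard, since the two-point function has been changed by a smooth kernel. At $\eta=1$ its correlations vanish beyond unit distance. Two regions more than $2\eta$ apart at time $\eta$ have causal pasts more than a unit apart at time $1$. They are therefore in a product state, as claimed.

For flat universes with constant $w\ne-1/3$, then, Bell violation across arbitrarily many Hubble radii is forced on every quasifree Hadamard state of the massless field exactly when the expansion accelerates. We have not treated the borderline $w=-1/3$. In the accelerating case (\ref{hubble}) gives ${\cal B}\asymp a^{-(1+3w)}$ for fixed $S$ and $D$. For the three values singled out in \cite{GR}, namely $w=-2/3$, $-1$ and $-5/3$, the evidence grows as $a$, $a^2$ and $a^4$. The mechanism is that the comoving Hubble radius shrinks. Super-Hubble correlations at late times descend from arbitrarily short distances at the initial time, where all normal states look alike.

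These results concern a free test field and ideal measurements, and we have not estimated $c$, which may be very small. They say nothing about the cause of the acceleration. The records of observers beyond each other's horizon can be compared only if the acceleration later ends, as inflation did; the probabilities at time $\eta$ do not depend on that later history. Within these limits the field does not become classical on super-Hubble scales. A classical simulation that sends $n$ bits across the corridor passes $G_\tau$ with probability at most $2^n{\rm loc}(G_\tau)$, since a local model can guess the transcript. By (\ref{lower}), it needs a number of bits at least proportional to ${\cal A}H^2$, and this number grows without bound.

\begin{thebibliography}{99}
\bibitem{GR} P. F. Gonz\'alez-D\'{\i}az and S. Robles-P\'erez, {\it The entangled accelerating universe}, Phys. Lett. B {\bf 679}, 298 (2009).
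\bibitem{modes} D. Campo and R. Parentani, Phys. Rev. D {\bf 74}, 025001 (2006); J. Martin and V. Vennin, Phys. Rev. D {\bf 96}, 063501 (2017); S. Kanno and J. Soda, arXiv:1705.06199.
\bibitem{models} J. Maldacena, Fortsch. Phys. {\bf 64}, 10 (2016); P. Tejerina-P\'erez, D. Bertacca, R. Jimenez and L. Sarieddine, arXiv:2603.25879.
\bibitem{negative} Y. Nambu and Y. Ohsumi, arXiv:1105.5212; L. Espinosa-Portal\'es and V. Vennin, arXiv:2203.03505.
\bibitem{SW} S. J. Summers and R. Werner, Commun. Math. Phys. {\bf 110}, 247 (1987).
\bibitem{HC} H. Halvorson and R. Clifton, J. Math. Phys. {\bf 41}, 1711 (2000).
\bibitem{filter} B. Reznik, A. Retzker and J. Silman, Phys. Rev. A {\bf 71}, 042104 (2005); R. Verch and R. F. Werner, Rev. Math. Phys. {\bf 17}, 545 (2005).
\bibitem{HS} S. Hollands and K. Sanders, {\it Entanglement measures and their properties in quantum field theory}, arXiv:1702.04924.
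\bibitem{ZWC} Y.-X. Zhang, P. Wang and J.-L. Chen, {\it Distillability implies many-copy Bell nonlocality}, arXiv:2612.26335.
\bibitem{BBDS} V. Barizien, N. Brunner, E. Donnadieu and P. Sekatski, {\it All distillable states are multi-copy Bell nonlocal}, arXiv:2612.24527.
\bibitem{FNW} S. A. Fulling, F. J. Narcowich and R. M. Wald, Ann. Phys. (N.Y.) {\bf 136}, 243 (1981).
\bibitem{Verch} R. Verch, Commun. Math. Phys. {\bf 160}, 507 (1994); Rev. Math. Phys. {\bf 9}, 635 (1997).
\bibitem{DGG} W. van Dam, R. D. Gill and P. D. Gr\"unwald, IEEE Trans. Inf. Theory {\bf 51}, 2812 (2005).
\bibitem{Araki} H. Araki, J. Math. Phys. {\bf 4}, 1343 (1963).
\bibitem{OD} R. O'Donnell, {\it Analysis of Boolean Functions} (Cambridge University Press, 2014), Chaps. 9 and 10.
\bibitem{Rao} A. Rao, {\it Parallel repetition in projection games and a concentration bound}, SIAM J. Comput. {\bf 40}, 1871 (2011).
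\bibitem{WW} R. F. Werner and M. M. Wolf, Phys. Rev. Lett. {\bf 86}, 3658 (2001).
\bibitem{range} J. Cheeger, M. Gromov and M. Taylor, J. Diff. Geom. {\bf 17}, 15 (1982); R. Bauerschmidt, Probab. Theory Relat. Fields {\bf 157}, 817 (2013).
\bibitem{Svet} G. Svetlichny, Phys. Rev. D {\bf 35}, 3066 (1987).
\bibitem{network} P. Contreras-Tejada, C. Palazuelos and J. I. de Vicente, Phys. Rev. Lett. {\bf 126}, 040501 (2021).
\end{thebibliography}

\end{document}
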